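# The classification of sound doctrines over sets, posets and spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sound doctrines are the classes of limits for which the theories of Lawvere and Gabriel–Ulmer work. We classify them for ordinary categories, for order-enriched categories and for ∞-categories. Over sets, only the expected examples occur. Over posets there is a new family, lying between varieties of ordered algebras and locally presentable categories. Over spaces, with four exceptions, a sound doctrine is determined by a regular cardinal and a class of acyclic spaces. Up to equivalence there are exactly 7, 10 and $2^{\aleph_0}$ finitary sound doctrines, respectively.

## 1. Introduction

Varieties of ordered algebras are the categories of models of finite-product theories, and also the free completions of the duals of these theories under sifted colimits (Kurz–Velebil [KV], Adámek–Rosický [AR]). The property of finite products behind this is *soundness*, introduced by Adámek, Borceux, Lack and Rosický [ABLR]. Every sound class of limits has its own Lawvere-type characterization theorem, free completion theorem and duality [LR, T]. We determine all such classes.

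### Definitions

Let $\mathcal V$ be **Set**, **Pos**, or the ∞-category $\mathcal S$ of spaces. "Category" means $\mathcal V$-category, so ∞-category in the last case. Sets are regarded as discrete objects of $\mathcal V$, and $\mathbf 2$ is the chain $0<1$.

A *weight* is a presheaf $W\in PC=[C^{op},\mathcal V]$ on a small category. Objects of $\mathcal V$ are weights on the one-point category $1$; the corresponding limits are powers. For $U\in PD$ write $L_U=U*(-):[D,\mathcal V]\to\mathcal V$ for the weighted colimit functor.

Write $W\perp U$ if $L_U$ preserves $W$-limits, or equivalently if $\mathrm{Hom}(W,-):PC\to\mathcal V$ preserves $U$-colimits. Following [KS], put

$$\Phi^+=\{U: W\perp U\text{ for all }W\in\Phi\},\qquad \Psi^-=\{W: W\perp U\text{ for all }U\in\Psi\}.$$

Members of $\Phi^+$ are called *flat*. Classes of the form $\Psi^-$ are *closed*, and $\Phi^{+-}$ is the *closure* of $\Phi$. Two classes are *equivalent* if they have the same closure.

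Let $\Phi C\subseteq PC$ be generated by the representables under $\Phi$-colimits. A *doctrine* is a class $\Phi$ for which every $\Phi C$ is essentially small. It is *sound* if every $\Phi$-continuous presheaf on a small $\Phi$-cocomplete category is flat. The closure of a sound doctrine is sound (Lemma 2.1), so it suffices to classify the closed sound classes.

This notion is called weak soundness in [LT, T]. The original notion of [ABLR] implies it, and the two agree for saturated classes [DV], in particular for closed ones. Our list is therefore the same for both.

### What was known

The known examples over **Set** include the empty doctrine, terminal objects, finite products, $\kappa$-small limits, and nonempty and connected variants; see [ABLR] and the lists in [LT, T]. Over **Pos**, finite products [KL] and $\kappa$-small weighted limits [K] are sound. Rezk [R] developed the ∞-categorical theory and gave examples. I know of no previous classification over any of these bases.

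Without soundness, classification appears out of reach. Bjerrum, Johnstone, Leinster and Sawin [BJLS] discuss the conjecture that exactly seven closed classes of colimits in **Set** contain the filtered colimits. They disprove it, constructing further classes from finite simple groups.

### Results

For a weight $W$ put $\pi W=W*1=\operatorname{colim}W\in\mathcal V$. The *fibres* of $W$ are the fibres $W_i$ of the canonical map from $W$ to the constant presheaf $\pi W$. A weight is *absolute* if it is a retract of a representable. For an infinite regular cardinal $\kappa$, let $\mathrm{Pres}_\kappa$ be the class of $\kappa$-presentable weights.

An *acyclic class* is a class

$$\mathcal A=\{K\in\mathcal V:\ \text{the diagonal } N\to N^K\text{ is invertible for all }N\in\mathcal N\},$$

where $\mathcal N$ is a class of objects of $\mathcal V$, required to be discrete if $\mathcal V=\mathbf{Pos}$. Over **Set** and **Pos** there are exactly three: all objects, the nonempty ones and the connected ones. For a class $M$ of weights put $M|\mathcal A=\{W\in M:\pi W\in\mathcal A\}$.

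A class $\mathcal P$ of posets of bounded cardinality is *admissible* if:

- it contains $\emptyset$, $1$ and $\mathbf 2$;
- it contains $P$ whenever there is a monotone map $P\to Q$ with $Q$ and all fibres in $\mathcal P$.

Let $\kappa(\mathcal P)$ be the least cardinal exceeding the sizes of all members. The class $\mathcal P$ is closed under subposets, underlying discrete posets and sums indexed by its discrete members. Hence $\kappa(\mathcal P)$ is infinite and regular. Define

$$\mathrm{Lax}_{\mathcal P}=\{W\in \mathrm{Pres}_{\kappa(\mathcal P)}:\ \pi W\in\mathcal P\text{ and every fibre of }W\text{ is absolute}\}.$$

**Theorem A.** *The closed sound classes over $\mathcal V\in\{\mathbf{Set},\mathbf{Pos},\mathcal S\}$ are exactly the following.*

- **(I)** *The four classes of coproducts of $n$ absolute weights, where respectively $n=1$, $\ n\le1$, $\ 1\le n<\omega$, or $0\le n<\omega$.*
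- **(II)** *The classes $\mathrm{Pres}_\kappa|\mathcal A$, with $\kappa$ infinite regular and $\mathcal A$ an acyclic class.*
- **(III)** *For $\mathcal V=\mathbf{Pos}$ only, the classes $\mathrm{Lax}_{\mathcal P}|\mathcal A$, with $\mathcal P$ admissible and $\mathcal A$ an acyclic class.*

*The three types are disjoint. A class of type (II) determines $\kappa$ and the $\kappa$-presentable members of $\mathcal A$. A class of type (III) determines $\mathcal P$ and $\mathcal A$.*

The parameter $\mathcal P$ carries more information than a cardinal. For example, among countable posets, those with no infinite chain, the well-founded ones, and those containing no copy of $\mathbb Q$ form three different admissible classes. The finite posets form the least admissible class, since a finite poset with at least two elements maps onto $\mathbf 2$.

Write $\mathrm{Lax}_{\rm fin}$ for the class given by the finite posets, and $\mathrm{Prod}$ for the last class in (I). Call a doctrine *finitary* if it is contained in $\mathrm{Pres}_\omega$, that is, if filtered colimits are flat.

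**Corollary B.** *Up to equivalence there are exactly $7$ finitary sound doctrines over* **Set**, *exactly $10$ over* **Pos**, *and exactly $2^{\aleph_0}$ over $\mathcal S$.*

Thus the seven-class conjecture refuted in [BJLS] is true for sound doctrines.

**Corollary C.** *Let $\mathcal V=\mathbf{Pos}$.*

1. *$\mathrm{Prod}$, the doctrine of varieties of ordered algebras, is the only closed sound class that contains finite products and makes reflexive coinserters flat.*
2. *The finitary closed sound classes containing finite products are exactly $\mathrm{Prod}\subsetneq\mathrm{Lax}_{\rm fin}\subsetneq\mathrm{Pres}_\omega$.*
3. *Finite products and comma objects form a sound doctrine with closure $\mathrm{Lax}_{\rm fin}$. Its flat weights are exactly those whose colimits are preserved by every finitary enriched endofunctor of* **Pos**.
4. *The category of algebras of any finitary enriched monad on* **Pos** *is the category of models of a theory with finite products and comma objects. It is the free completion of the dual of that theory under $\mathrm{Lax}_{\rm fin}$-flat colimits.*

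## 2. Preliminaries

For a closed class $\Theta$, let $\Theta[C]\subseteq PC$ be the full subcategory of its weights on $C$. It contains the representables $y(c)$. It is closed under retracts and $\Theta$-colimits, since $\mathrm{Hom}(W*G,-)$ is the $W$-limit of the functors $\mathrm{Hom}(Gc,-)$. In particular, $W\in\Theta$ implies $\pi W\in\Theta[1]$.

A point $x\in U(d)$ gives a coprojection $x\otimes-:F(d)\to U*F$. If $W\perp U$, every map $W\to U*F$ factors through a coprojection.

Suppose $D\subseteq PC$ is small, full, and contains the representables. For $X\in PC$ put $U_X=\mathrm{Hom}(-,X)\in PD$. By the Yoneda lemma, $X$ is the $U_X$-weighted colimit of the inclusion $D\to PC$.

The following lemma is known in the enriched case [LR, T]. We give a proof valid for all three bases.

**Lemma 2.1.** *A doctrine $\Phi$ is sound if and only if $U_X\in P(\Phi C)$ is flat for all $C$ and all $X\in PC$. In that case $\Phi^{+-}[C]$ consists of the retracts of objects of $\Phi C$, and $\Phi^{+-}$ is a sound doctrine.*

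*Proof.* Necessity holds because $U_X$ is $\Phi$-continuous.

Conversely, let $D$ be $\Phi$-cocomplete and let $X\in PD$ be $\Phi$-continuous. Consider the presheaves $A$ having a reflection $A\to y(rA)$ into $D$ that is inverted by $\mathrm{Hom}(-,X)$. They include the representables and are closed under $\Phi$-colimits. Thus $y:D\to\Phi D$ has a left adjoint $r$, and $U_X\cong X\circ r^{op}$ is the left Kan extension of $X$ along $y^{op}$. Hence $X*F\cong U_X*(Fr)$ naturally in $F$, so $X$ is flat.

Now let $\Phi$ be sound and $X\in\Phi^{+-}[C]$. Since $X\perp U_X$, the identity of $X$ factors through an object of $\Phi C$. So $\Phi^{+-}$ is a doctrine. It is sound because it contains $\Phi$ and has the same flat weights. ∎

We use three standard facts ([K]; [HTT, §§4.2.3, 4.4.2, 5.3]).

- $\mathrm{Pres}_\kappa$ is closed, and it is sound over **Set** and **Pos**.
- $\mathrm{Pres}_\kappa[C]$ is generated from the representables by retracts, pushouts, $\kappa$-small coproducts and, over **Pos**, tensors with $\mathbf 2$.
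- Every presheaf is a colimit of $\kappa$-presentable ones indexed by the poset $[S]^{<\kappa}$ of $\kappa$-small subsets of some set $S$. One takes for $S$ the generators and relations of a presentation or, over $\mathcal S$, the simplices of the category of elements.

Over **Pos**, $U*F$ is the poset reflection of a preorder on $\coprod_d U(d)\times F(d)$. This preorder is generated by the product orders and the identifications $(xf,s)\sim(x,fs)$. Here $xf=U(f)x$ and $fs=F(f)s$. The class of $(x,s)$ is $x\otimes s$.

**Lemma 2.2 (fibres).** *If $F$ has a map to a constant functor $Q$, then the fibre of $U*F\to Q$ over $q$ is $U*F_q$. The same holds with the roles of $U$ and $F$ exchanged. In particular $\pi(W_i)=1$ for every fibre of a weight $W$.*

*Proof.* In **Set** and $\mathcal S$, colimits are stable under pullback. In **Pos**, a chain of generating inequalities that starts and ends over $q$ stays over $q$, by antisymmetry in $Q$. ∎

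**Lemma 2.3.** *Let $N=\pi U$, and assume $N$ is discrete if $\mathcal V=\mathbf{Pos}$. Then $W\perp U$ if and only if $N\to N^{\pi W}$ is invertible and $W\perp U_n$ for every $n\in N$.*

*Proof.* The comparison $U*\mathrm{Hom}(W,F)\to\mathrm{Hom}(W,U*F)$ lies over the comparison for $F=1$, which is $N\to N^{\pi W}$. If the latter is invertible, Lemma 2.2 identifies the fibre of the former over $n$ with the comparison for $U_n$. A map over $N$ is invertible exactly when all its fibres are. ∎

In particular, if $M$ is closed then so is $M|\mathcal A=M\cap\mathcal N^-$.

**Lemma 2.4.** *Suppose $P\perp U$. Assume either that $P$ is a set, or that $\mathcal V=\mathbf{Pos}$ and $L_U$ preserves binary products. Then $L_U$ preserves products indexed by the elements of $P$.*

*Proof.* Given $(F_i)_{i\in P}$, let $G\to P$ be their lexicographic sum, in which all of $F_i$ lies below all of $F_j$ for $i<j$. For a set $P$ this is the coproduct.

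Then $L_UG$ is the lexicographic sum of the $L_UF_i$. Indeed, the fibres are correct by Lemma 2.2. In the ordered case, elements of $L_UF_i$ and $L_UF_j$ have representatives $x\otimes s$ and $x\otimes t$ with the same $x$, and so are correctly ordered.

Now take the fibre of the isomorphism $L_U(G^P)\to(L_UG)^P$ over $\mathrm{id}\in P^P$. ∎

## 3. A dichotomy

Throughout this section $\Theta$ is closed and sound. Let $\Lambda=(1\leftarrow0\to2)$, and let $T\in P\Lambda$ be the terminal presheaf. It is the weight for pushouts and pullbacks.

Since $U_T$ is terminal, conical colimits over $\Theta[\Lambda]$ are flat. For every span $Y$ in a cocomplete category,

$$T*Y=\operatorname*{colim}_{A\in\Theta[\Lambda]}A*Y. \tag{1}$$

**Proposition 3.1.** *If $T\notin\Theta$, then every fibre of every $W\in\Theta$ is absolute.*

*Proof.* No $A=(A_1\to A_0\leftarrow A_2)$ in $\Theta[\Lambda]$ receives a map from $T$, since $T$ would then be a retract of $A$. Thus

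$$A_1\times_{A_0}A_2=\emptyset. \tag{2}$$

By (1), every map from $W$ to a pushout $T*Y$ factors through some such $A*Y$.

*The cases* **Set** *and* $\mathcal S$. By (2), the map $A\to T$ factors through $y(1)\sqcup y(2)$. So every map $W\to T*Y$ lifts to $Y_1\sqcup Y_2$.

Write $W=W'\sqcup W''$ with $W'$ a connected component. Applying the last statement to the span $Y_1\sqcup W''\leftarrow Y_0\to Y_2$ shows that every map $W'\to T*Y$ factors through $Y_1$ or $Y_2$.

Consider the presheaves $X$ such that every map $W'\to X$ factors through a representable. They include the representables and are closed under coproducts and pushouts, so they are all presheaves. Taking $X=W'$ shows that $W'$ is absolute. Hence $\pi W$ is discrete, and the fibres of $W$ are its components.

*The case* **Pos**. Choose a map $Z\to W$, where $Z$ is a coproduct of presheaves $\mathbf 2\times y(c)$, such that every inequality $w\le w'$ of $W$ lifts to $Z$. Then $W$ is the pushout of the span $Y=(Z\leftarrow Z\times_WZ\to Z)$. Factor $\mathrm{id}_W$ through some $A*Y$.

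Let $W_i$ be a fibre. Since $\pi W_i=1$, its image lies in a single fibre $A_a*Y$ of $A*Y\to\pi A=A_0$. By (2), the fibre $A_a$ maps to $y(1)$ or $y(2)$. So the inclusion $W_i\to W$ factors through $Z$.

For the same reason, $W_i$ lands in a single fibre of $Z$, and this fibre is a representable $y(c)$. Finally $y(c)\to W$ lands in a single fibre of $W$, which must be $W_i$. Thus $W_i$ is a retract of $y(c)$. ∎

Every non-discrete poset has $\mathbf 2$ as a retract. So over **Pos**, if $\mathbf 2\notin\Theta$ then $\pi W$ is discrete for all $W\in\Theta$.

**Proposition 3.2.** *Suppose $T\notin\Theta$ and, if $\mathcal V=\mathbf{Pos}$, also $\mathbf 2\notin\Theta$. Then $\Theta$ is of type (I).*

*Proof.* Each $W\in\Theta$ is a coproduct of absolute weights indexed by the set $\pi W\in\Theta[1]$. Suppose some such set is infinite. Then its retract $\mathbb N$ lies in $\Theta[1]$.

Take $Y_1=Y_2=\mathbb N$ and $Y_0=\{(m,n):|m-n|\le1\}$, with the two projections. Put $F(A)=A*Y$ for $A\in\Theta[\Lambda]$. By (1), $\operatorname{colim}F$ is connected. Hence so is $\operatorname{colim}(F^{\mathbb N})\cong(\operatorname{colim}F)^{\mathbb N}$.

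Each $A$ is a coproduct of representables, so $F(A)$ is a disjoint union of copies of the $Y_k$. Give each element a height: its value, or its first coordinate if it lies in $Y_0$. A morphism $A\to A'$ changes heights by at most $1$. The sequences of bounded height and those of unbounded height therefore split $F^{\mathbb N}$ as a coproduct of two nonempty functors. This contradicts connectedness.

So $\Theta[1]$ consists of finite sets. If one of them has at least two elements, Lemma 2.4 shows that each $\Theta[C]$ is closed under binary coproducts. The empty weights lie in $\Theta$ exactly when $\emptyset\in\Theta[1]$. This leaves the four stated possibilities. ∎

Let $\mathbb A$ be the ordinary category $0\to1$. Presheaves on $\mathbb A$ are maps $B\to A$, and $\pi(B\to A)=A$. The representables are $\emptyset\to1$ and $1\to1$.

**Proposition 3.3.** *Over* **Pos**, *$T\in\Theta$ implies $\mathbf 2\in\Theta$.*

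*Proof.* Suppose not. Then $A$ is discrete for every $(B\to A)\in D=\Theta[\mathbb A]$. Let $X$ be the bijection from the discrete poset $\{0,1\}$ to $\mathbf 2$, and let $L=L_{U_X}$.

Define $G'\subseteq G:D\to\mathbf{Pos}$ by $G(B\to A)=A$ and $G'(B\to A)=\operatorname{im}(B\to A)$. These are enriched functors because $A$ is discrete. As $G$ is representable, $LG=\mathbf 2$.

The functor $G'$ is the pullback of the two maps $G\to G\sqcup_{G'}G$, which have a common retraction. Since $L$ preserves pullbacks, $LG'\to LG$ is an order embedding. It is surjective, as one sees from the object $1\to1$. But it factors through the discrete poset $\{0,1\}$, because comparable maps $(B\to A)\to X$ agree on the image of $B$. This is impossible. ∎

## 4. Comma objects

In this section $\mathcal V=\mathbf{Pos}$, $U\in PD$ and $L=L_U$. The *comma object* of $f:F\to H$ and $g:G\to H$ is $f/g=\{(s,t):fs\le gt\}\subseteq F\times G$.

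**Lemma 4.1.** *If $\mathbf 2\perp U$, then $\pi U$ is discrete and $L$ preserves comma objects.*

*Proof.* The comparison at the constant functor $1$ is the diagonal $\pi U\to(\pi U)^{\mathbf 2}$. So $\pi U$ is discrete.

Form $K$ from $F\sqcup H\sqcup G$ by imposing $s\le fs$ and $gt\le t$. It lies over the chain $0<1<2$, and the fibre of $K^{\mathbf 2}$ over $(0,2)$ is $f/g$. Since $K$ is a weighted colimit, $LK$ is the same construction applied to $Lf$ and $Lg$. Take fibres over $(0,2)$ in $L(K^{\mathbf 2})\cong(LK)^{\mathbf 2}$. ∎

Suppose $L$ preserves comma objects. Applying this to cospans $D(a,-)\to F\leftarrow D(b,-)$ gives the following property.

> $(\ast)$ Let $(x,s)\in Ua\times Fa$ and $(y,t)\in Ub\times Fb$. Then $x\otimes s\le y\otimes t$ if and only if there are $z\in Ue$, $p:a\to e$ and $q:b\to e$ with $zp=x$, $zq=y$ and $ps\le qt$.

Property $(\ast)$ immediately implies that $L$ preserves order embeddings.

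**Lemma 4.2 (gluing).** *Suppose $L$ preserves comma objects and $\kappa$-small products. Let $W\in PC$ be $\kappa$-presentable, with a map to a constant poset $P$ of size $<\kappa$, and let $W_i$ be the fibres of this map. If $P\perp U$ and $W_i\perp U$ for all $i\in P$, then $W\perp U$.*

*Proof.* The presheaf $W$ is the $\kappa$-filtered colimit of the presheaves obtained from $\coprod_i W_i$ by imposing fewer than $\kappa$ of the inequalities of $W$. Each of these maps bijectively to $W$. One of the maps has a section, and so is invertible. Thus $W$ is obtained from $\coprod_i W_i$ by imposing inequalities

$$v_k\le w_k,\qquad v_k\in W_{i_k}(c_k),\quad w_k\in W_{j_k}(c_k),\quad i_k<j_k,$$

indexed by a set of size $<\kappa$.

Let $F:D\to PC$. The functor $\mathrm{Hom}(W,F-)$ embeds in $\prod_i\mathrm{Hom}(W_i,F-)$. Hence the comparison $L\,\mathrm{Hom}(W,F-)\to\mathrm{Hom}(W,U*F)$ is an order embedding. We show that it is surjective.

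Let $\varphi:W\to U*F$. Since $L$ preserves the product and $W_i\perp U$, there are $x\in Ua$ and maps $s_i:W_i\to Fa$ with $\varphi|_{W_i}=x\otimes s_i$. Put $H(d)=\prod_kF(d)(c_k)$. For $i\in P$ define $h_i\in H(a)$ by

$$(h_i)_k=\begin{cases}s_{j_k}(w_k)&\text{if } i\ge j_k,\\ s_{i_k}(v_k)&\text{otherwise.}\end{cases}$$

Since $\varphi(v_k)\le\varphi(w_k)$ and $L$ preserves the product defining $H$, the map $i\mapsto x\otimes h_i$ is monotone $P\to LH$.

Define $G:D\to\mathbf{Pos}$ over $P$ as follows. The fibre of $G(d)$ over each $i$ is $D(a,d)$. For $i<j$, declare $(i,r)\le(j,r')$ if and only if $rh_i\le r'h_j$. This is a partial order, and postcomposition makes $G$ an enriched functor.

By $(\ast)$, the map $i\mapsto x\otimes(i,\mathrm{id}_a)$ is monotone $P\to LG$. Since $P\perp U$, it has the form $i\mapsto z\otimes(i,r_i)$, where $z\in Ue$ and $i\mapsto(i,r_i)$ is monotone into $G(e)$. By Lemma 2.2 each fibre of $LG$ is $Ua$. Therefore

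$$zr_i=x\quad\text{for all }i,\qquad r_ih_i\le r_jh_j\quad\text{for } i<j.$$

Put $t_i=F(r_i)\circ s_i:W_i\to Fe$. The $k$-th coordinate of the last inequality, for $i=i_k$ and $j=j_k$, reads $t_{i_k}(v_k)\le t_{j_k}(w_k)$. So the $t_i$ define a map $t:W\to Fe$, and $z\otimes t=\varphi$. ∎

## 5. Every closed sound class is on the list

Let $\Theta$ be closed and sound, and not of type (I). By Section 3, $T\in\Theta$ over **Set** and $\mathcal S$, and $\mathbf 2\in\Theta$ over **Pos**.

**Step 1: the acyclic class.** Let $\mathcal N=\{\pi U:U\in\Theta^+\}$. Over **Pos** its members are discrete by Lemma 4.1. Let $\mathcal A$ be the associated acyclic class. Let $\Psi$ be the class of all fibres of $\Theta$-flat weights, and put $M=\Psi^-$. Lemma 2.3 gives

$$\Theta=M|\mathcal A. \tag{3}$$

For $U\in\Psi$, the functor $L_U$ preserves the terminal object. It also preserves pullbacks or comma objects, and hence finite products.

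**Step 2: the cardinal.** The sets in $M[1]$ include the finite sets and are closed under subsets. If $S$ is such a set, each $M[C]$ is closed under $S$-indexed coproducts by Lemma 2.4.

These sets have bounded size. Indeed, form the pushout (over **Pos**, the cocomma object) of

$$(S\to S)\longleftarrow(\emptyset\to S)\longrightarrow(\emptyset\to1)$$

in $M[\mathbb A]$. The result is $S\to1$, or over **Pos** the inclusion of $S$ into $S$ with a top element adjoined. By (3) it lies in $\Theta[\mathbb A]$, which is essentially small.

Consequently the sets in $M[1]$ are exactly those of size $<\kappa$, for an infinite regular cardinal $\kappa$. Moreover $M$ contains the weights for $\kappa$-small products.

Every object of $M[1]$ has fewer than $\kappa$ elements or, over $\mathcal S$, fewer than $\kappa$ components. Over **Pos** this follows from Lemma 2.4. Over $\mathcal S$ it holds because $\pi_0K$ is a retract of $K$.

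**Step 3: $\Theta\subseteq\mathrm{Pres}_\kappa$.** Let $S$ be any set, and regard $I=[S]^{<\kappa}$ as a category. Given $W\in\Theta[C]$ and $G:C\to I$, view $G$ as a diagram of sets in $M[1]$. Then $W*G\in M[1]$, so its image in $S$ has size $<\kappa$.

This image is $\bigcup_{W(c)\ne\emptyset}G(c)$, and it is the $W$-weighted colimit of $G$ in $I$. So $I$ is $\Theta$-cocomplete. By soundness its terminal presheaf is flat.

Thus, for $W\in\Theta$, the functor $\mathrm{Hom}(W,-)$ preserves $[S]^{<\kappa}$-indexed colimits for every $S$. It follows that $W$ is a retract of a $\kappa$-presentable presheaf, and so is $\kappa$-presentable.

**Step 4: conclusion.** Suppose $T\in\Theta$. Then each $M[C]$ is closed under retracts, pushouts, $\kappa$-small coproducts and, over **Pos**, tensors with $\mathbf 2$. So $\mathrm{Pres}_\kappa\subseteq M$. With (3) and Step 3 this gives $\Theta=\mathrm{Pres}_\kappa|\mathcal A$.

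Suppose $T\notin\Theta$, so that $\mathcal V=\mathbf{Pos}$. Put $\mathcal P=M[1]$. Lemma 4.2, applied with $C=1$ to each $U\in\Psi$, shows that $\mathcal P$ is admissible. By Step 2, $\kappa(\mathcal P)=\kappa$. Applied to $W\to\pi W$, the same lemma gives $\mathrm{Lax}_{\mathcal P}\subseteq M$. Proposition 3.1 and Step 3 give $\Theta\subseteq\mathrm{Lax}_{\mathcal P}$. By (3), $\Theta=\mathrm{Lax}_{\mathcal P}|\mathcal A$. ∎

## 6. Every class on the list is closed and sound

### 6.1 Type (I)

These examples are known [ABLR, KL, R], and the argument is short. If $D$ has an initial object $0$ and $U(0)=1$, then $L_U1=L_UD(0,-)=1$. If $D$ has binary coproducts and $U$ sends them to products, then $L_U(F\times G)\to L_UF\times L_UG$ is invertible for representable $F$ and $G$. It is then always invertible, since both sides are cocontinuous in each variable.

So the empty doctrine and the doctrines of terminal objects, binary products and finite products are sound. By Lemma 2.1 their closures are the four classes in (I).

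### 6.2 The classes $\mathrm{Lax}_{\mathcal P}$

Let $\kappa=\kappa(\mathcal P)$. The class $\mathrm{Lax}_{\mathcal P}$ contains the weights for $\kappa$-small coproducts and the cocomma weight $1\to\mathbf 2\leftarrow1$.

Let $D$ be small and $\mathrm{Lax}_{\mathcal P}$-cocomplete, let $U\in PD$ be $\mathrm{Lax}_{\mathcal P}$-continuous, and put $L=L_U$.

**(a) $U$ satisfies $(\ast)$.** Write $(x,s)\preceq(y,t)$ if there is a witness $(z,p,q)$ as in $(\ast)$. This implies $x\otimes s\le y\otimes t$. It therefore suffices to show that $\preceq$ is transitive and contains the generating relations of $LF$.

It clearly contains the relations coming from $s\le s'$, and both directions of $(xf,s)\sim(x,fs)$. For $x\le x'$ in $Ua$, use the cocomma object of $\mathrm{id}_a$ and $\mathrm{id}_a$.

Let $(z,p,q)$ witness $(x,s)\preceq(y,t)$, and let $(z',p',q')$ witness $(y,t)\preceq(w,u)$. Form the cocomma object of $q$ and $p'$, with legs satisfying $rq\le r'p'$. Since $zq=z'p'$, continuity of $U$ gives $z''$ with $z''r=z$ and $z''r'=z'$. Then

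$$rps\le rqt\le r'p't\le r'q'u.$$

So $(z'',rp,r'q')$ witnesses $(x,s)\preceq(w,u)$.

**(b) $L$ preserves $\kappa$-small products.** Let $|S|<\kappa$. Since $U$ sends $S$-indexed coproducts to products, any $S$-indexed family of elements of $U$ consists of restrictions of a single element. Hence $L\prod_{i\in S}F_i\to\prod_i LF_i$ is surjective.

Suppose $x\otimes s_i\le y\otimes t_i$ for all $i$, where $x\in Ua$ and $y\in Ub$. By (a) and the same observation, there are witnesses $(z,p_i,q_i)$ with a common $z\in Ue$.

Form the cocomma object of the codiagonal $\coprod_Sa\to a$ and $[p_i]:\coprod_Sa\to e$. Its legs satisfy $p\le rp_i$ for all $i$. Since $x=zp_i$, there is $z'$ with $z'p=x$ and $z'r=z$. Replacing $(z,p_i,q_i)$ by $(z',rp_i,rq_i)$, we may assume there is $p$ with $zp=x$ and $p\le p_i$ for all $i$.

Symmetrically, we may also assume there is $q$ with $zq=y$ and $q_i\le q$ for all $i$. Then $ps_i\le qt_i$ for all $i$, so $x\otimes(s_i)\le y\otimes(t_i)$.

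**(c) $L$ preserves comma objects.** The map $L(f/g)\to Lf/Lg$ is surjective by (a). It is an order embedding because $L$ preserves embeddings and binary products.

**(d) $P\perp U$ for $P\in\mathcal P$.** By (a) and (b), $L(F^P)\to(LF)^P$ is an order embedding.

By (b), a monotone map $P\to LF$ has the form $i\mapsto x\otimes s_i$ with $s_i\in Fa$. Apply (b) and (a) to the power of $F$ indexed by the pairs $i<j$. We obtain $z\in Ue$ and $p,q:a\to e$ with

$$zp=zq=x,\qquad ps_i\le qs_j\quad\text{for all }i<j.$$

Let $e'$ be the universal object with maps $r_i:e\to e'$, for $i\in P$, satisfying $r_iq\le r_jp$ whenever $i<j$. This is a weighted colimit of the parallel pair $p,q$. Its weight has the discrete set of elements of $P$ at $e$. At $a$ it has the set $P\times\{p,q\}$, with $p,q$ regarded as formal symbols, and the only strict inequalities are $(i,q)<(j,p)$ for $i<j$. This weight is $\kappa$-presentable, has colimit $P$, and has representable fibres. So $e'$ exists in $D$, and $U$ sends it to the corresponding limit.

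As $zq=zp$, there is $z'\in Ue'$ with $z'r_i=z$ for all $i$. Put $t_i=r_ips_i$. For $i<j$,

$$t_i\le r_iqs_j\le r_jps_j=t_j.$$

Moreover $z'\otimes t_i=x\otimes s_i$. This proves surjectivity.

By (b), (c), (d) and Lemma 4.2, $U$ is flat. Thus $\mathrm{Lax}_{\mathcal P}$ is sound.

**(e) $\mathrm{Lax}_{\mathcal P}$ is closed.** By Lemma 2.1 it suffices to check closure under retracts and under $\mathrm{Lax}_{\mathcal P}$-colimits. Both operations preserve $\kappa$-presentability.

If $W'$ is a retract of $W$, then $\pi W'$ is a subposet of $\pi W$, and the fibres of $W'$ are retracts of fibres of $W$.

Now let $Z=W*G$, where $W$ and the values of $G$ lie in $\mathrm{Lax}_{\mathcal P}$. The fibres $Z_i=W_i*G$ of $Z\to\pi W$ are retracts of values of $G$. The map $\pi Z\to\pi W$ has fibres $\pi Z_i\in\mathcal P$, so $\pi Z\in\mathcal P$. The fibres of $Z$ over $\pi Z$ are the fibres of the $Z_i$, and so are absolute. ∎

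### 6.3 Restriction to an acyclic class over Set and Pos

Let $M$ be $\mathrm{Pres}_\kappa$ or $\mathrm{Lax}_{\mathcal P}$, and let $\Theta=M|\mathcal A$. Connected components of members of $M$ lie in $M$, since a presentation splits into presentations of the components.

Let $j:\Theta[C]\to M[C]$ be the inclusion, and let $A\in M[C]$. If $\mathcal A$ is the class of nonempty objects, the weight $\mathrm{Hom}(j-,A)$ is representable or empty. If $\mathcal A$ is the class of connected objects, it is a coproduct of representables, one for each component of $A$. In both cases it is $\Theta$-flat by Lemma 2.3.

Since $(\mathrm{Lan}_jF)(A)=\mathrm{Hom}(j-,A)*F$, the functor $\mathrm{Lan}_j$ preserves $\Theta$-limits. For $X\in PC$ we have

$$(U_X\circ j^{op})*F\cong U_X*\mathrm{Lan}_jF,$$

and $U_X$ is $M$-flat. So $U_X\circ j^{op}$ is $\Theta$-flat, and $\Theta$ is sound by Lemma 2.1. ∎

### 6.4 Type (II) over spaces

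We use quasicategories and write $|J|$ for the homotopy type of a simplicial set $J$. We need a form of simplicial approximation.

**Lemma 6.1.** *Let $J\to E$ be a map of simplicial sets with $J$ $\kappa$-small. Suppose $|J|\to|E|$ factors up to homotopy through a CW complex $K$ with fewer than $\kappa$ cells. Then $J\to E$ extends over a $\kappa$-small $J'\supseteq J$ with $|J'|\simeq K$ over $|E|$.*

*Proof.* Using a mapping cylinder, assume that $K$ is obtained from $|J|$ by attaching fewer than $\kappa$ cells. We realize these cells in order of dimension.

Let $J''$ be the stage already constructed. The attaching map of an $n$-cell, together with the map from the cell to $|E|$, is represented by compatible maps $\partial\Delta^n\to\mathrm{Ex}^\infty J''$ and $\Delta^n\to\mathrm{Ex}^\infty E$. By finiteness these factor through some $\mathrm{Ex}^k$. They therefore transpose to compatible maps $\mathrm{sd}^k\partial\Delta^n\to J''$ and $\mathrm{sd}^k\Delta^n\to E$.

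Pushing out along $\mathrm{sd}^k\partial\Delta^n\subseteq\mathrm{sd}^k\Delta^n$ realizes the cell using finitely many new simplices. Do this for all $n$-cells, and take the union over $n$. ∎

Let $\Theta=\mathrm{Pres}_\kappa|\mathcal A$ and $X\in PC$. The category of elements of $U_X$ is $E=\Theta[C]_{/X}$, and $U_X$-weighted colimits are computed as colimits over $E$. By Lemma 2.1 it suffices to show that the terminal weight on $E$ is flat.

The category $E$ has colimits of every $\kappa$-small shape $J$ with $|J|\in\mathcal A$. Indeed, such colimits preserve $\kappa$-presentability. They also preserve membership in $\mathcal A$: for $K_j\in\mathcal A$ and $N\in\mathcal N$,

$$N^{\operatorname{colim}K_j}\simeq\lim N^{K_j}\simeq N^{|J|}\simeq N.$$

Put $B=|E|$. We verify the two conditions of Lemma 2.3. (Compare the treatment of pullbacks in [R].)

**The fibres are $\kappa$-filtered.** Choose a weak homotopy equivalence $E\to B$ to a Kan complex. The fibre of the terminal weight over $b\in B$ has category of elements $E_b=E\times_BB_{/b}$. This is weakly contractible, and $E_b\to E$ is a Kan fibration.

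By Lemma 6.1 with $K$ a point, any $\kappa$-small diagram $J\to E_b$ extends to a $\kappa$-small weakly contractible $J'$. The composite $J'\to E$ has a cocone. This cocone lifts to $E_b$ because $J'\subseteq (J')^{\triangleright}$ is anodyne. So $E_b$ is $\kappa$-filtered, and its colimits commute with all $\mathrm{Pres}_\kappa$-limits.

**The map $B\to B^K$ is invertible for every $\kappa$-presentable $K\in\mathcal A$.** If $K=\emptyset$, then $E$ has an initial object and $B$ is contractible. Otherwise choose a base point in $K$.

We may assume that $K$ is a CW complex with fewer than $\kappa$ cells. This is automatic for $\kappa>\omega$. For $\kappa=\omega$, the space $K$ is finitely dominated, so $K\times S^1$ is homotopy finite by Mather's trick [M]. The cofibre $K'$ of $*\times S^1\to K\times S^1$ is then homotopy finite and has $K$ as a retract. It lies in $\mathcal A$ because $N^{K\times S^1}\simeq N^{S^1}$ for $N\in\mathcal N$. So it suffices to treat $K'$.

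All suspensions $\Sigma^nK$, for $n\ge0$, lie in $\mathcal A$. By Lemma 6.1 with $J=\emptyset$, any map $\Sigma^nK\to B$ is represented by a $\kappa$-small diagram $J'\to E$ with $|J'|\simeq\Sigma^nK$. This diagram has a cocone, so the map is nullhomotopic.

A based map that is freely nullhomotopic is also based nullhomotopic. Hence $\mathrm{Map}_*(K,B)$ is contractible for every base point of $B$. Evaluation $B^K\to B$ is therefore an equivalence, and so is its section $B\to B^K$.

By Lemma 2.3, the terminal weight on $E$ is flat. Thus $\Theta$ is sound. ∎

### 6.5 Uniqueness of the parameters

The classes of type (II) are exactly those on the list that contain $T$. Those of type (III) contain $\mathbf 2$, and those of type (I) do not.

In type (II), $\kappa$ is the least cardinal such that $(\kappa\to1)\notin\Theta[\mathbb A]$, and $\Theta[1]$ consists of the $\kappa$-presentable members of $\mathcal A$.

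In type (III), a poset lies in $\mathcal P$ exactly when the result of adjoining a top element lies in $\Theta[1]$. The class $\mathcal A$ is determined by whether $\emptyset$ and the two-element set lie in $\Theta[1]$.

This completes the proof of Theorem A. ∎

## 7. Proofs of the corollaries

**Corollary B.** A class on the list is finitary exactly when it is of type (I), or has $\kappa=\omega$, or has $\mathcal P$ equal to the class of finite posets. This gives $4+3$ classes over **Set** and $4+3+3$ over **Pos**.

There are only countably many finitely dominated homotopy types, since each is the mapping telescope of a self-map of a finite complex. So over $\mathcal S$ there are at most $2^{\aleph_0}$ finitary classes.

For a set $S$ of primes, take $\mathcal N=\{K(\mathbb Z/p,2):p\in S\}$. For a prime $q$, the Moore space $S^2\cup_qe^3$ lies in the associated acyclic class exactly when $q\notin S$. This gives $2^{\aleph_0}$ distinct classes. ∎

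**Corollary C.** (1) Reflexive coinserters commute with finite products [AR, §5]. Every class on the list that contains finite products, other than $\mathrm{Prod}$, contains $\mathbf 2$. The functor $(-)^{\mathbf 2}$ fixes discrete posets but does not fix $\mathbf 2$. So it does not preserve the reflexive coinserter presenting $\mathbf 2$ by discrete posets.

(2) This is read off from Theorem A.

(3) For $\kappa=\omega$, steps (a)–(c) of §6.2 use only finite coproducts and cocomma objects. So finite products and comma objects form a sound doctrine. Its closure lies in $\mathrm{Lax}_{\rm fin}$ and contains $\emptyset$ and $\mathbf 2$. By Theorem A it equals $\mathrm{Lax}_{\rm fin}$.

Every finitary enriched endofunctor of **Pos** is a weighted colimit of functors $(-)^P$ with $P$ finite [K], and so preserves $\mathrm{Lax}_{\rm fin}$-flat colimits. Conversely, suppose $(-)^\emptyset$ and $(-)^{\mathbf 2}$ preserve $U$-colimits. By Lemma 4.1, $L_U$ preserves the terminal object and comma objects, and hence finite products.

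(4) We use the following theorem [T, §3]. If $\Phi$ is sound, a cocomplete category with a small strong generator whose hom-functors preserve flat colimits is equivalent to the category of $\Phi$-continuous functors $\mathcal T\to\mathcal V$, for a small $\Phi$-complete $\mathcal T$. It is the free completion of $\mathcal T^{op}$ under flat colimits.

The algebras of a finitary enriched monad form a cocomplete category. The forgetful functor is conservative and is represented by the free algebra on one generator. It preserves flat colimits because the monad does, by (3). So the theorem applies. ∎
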